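\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremBZ}{Theorem BZ}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\newcommand{\ftm}{f_{TM}}
\newcommand{\cTM}{\tau_{TM}}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rem}{rem}

\title{On a sharp irrationality measure for Mahler products and a power saving for the Thue--Morse constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the values at integer points of the products
$\prod_{t\ge0}P(z^{-d^t})$, where $P\in\Z[z]$, $P(0)=1$ and $\deg P<d$. We
prove that an irrational value with irrationality exponent $\mu$ has the
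irrationality measure $q^{-\mu}\exp(-K\sqrt{\log q})$. For every $d\ge3$ the
term $\sqrt{\log q}$ is best possible, already when $\mu=2$. For products of
cyclotomic polynomials it can be replaced by a smaller power of $\log q$. In
particular, the Thue--Morse constant has the irrationality measure
$q^{-2}\exp(-(\log q)^{0.41})$.
\end{abstract}

\section{Introduction}

The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is
the infimum of those $\mu$ for which $|\xi-p/q|\ge q^{-\mu}$ holds for all
but finitely many fractions $p/q$. It is at least two, and it does not detect
factors of the size $q^{o(1)}$. To take such factors into account, consider a
positive function $\psi$ which decreases to zero. The number $\xi$ is called
\emph{$\psi$-well approximable} if infinitely many reduced fractions satisfy
$$
\left|\xi-\frac pq\right|<\psi(q).
$$
Otherwise $\xi$ is called \emph{$\psi$-badly approximable}, and $\psi$ is an
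\emph{irrationality measure} of $\xi$. By Khintchine's theorem, almost all
real numbers are $(q\log q)^{-2}$-badly approximable.

We study these notions for the values $f(b)$, where $b\in\Z$ and $|b|\ge2$, of
the Mahler functions
\begin{equation}\label{def_f}
f(z)=\prod_{t=0}^\infty P(z^{-d^t}),\qquad
P(z)=1+u_1z+\dots+u_{d-1}z^{d-1}\in\Z[z].
\end{equation}
Here $d\ge2$ is an integer, and $u_{d-1}$ may vanish. The best known example
is $\ftm(z)=\prod_{t\ge0}(1-z^{-2^t})$. It gives the Thue--Morse constant
$$
\cTM=\frac12-\frac14\ftm(2),
$$
whose binary expansion $0.01101001\ldots$ is the Thue--Morse word.

Allouche, Peyri\`ere, Wen and Wen~\cite{APWW} showed that no Hankel
determinant of $\ftm$ vanishes, and in 2011 Bugeaud~\cite{Bu} deduced that
$\mu(\cTM)=2$. His method was extended to many other Mahler functions by
Bugeaud, Han, Wen and Yao~\cite{BHWY}. Badziahin~\cite{Ba_spec} then expressed
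$\mu(f(b))$ through the continued fraction of $f(z)$ for all solutions of
homogeneous Mahler equations of the first order, and Rajchert~\cite{Ra}
treated the inhomogeneous ones.

The first results on a finer scale for $\cTM$ are due to Badziahin and Zorin.
In~\cite{BZ15} they showed that its partial quotients are unbounded.
In~\cite{BZ20} they obtained the following bound in the opposite
direction.\footnote{The condition $P(0)=1$ is misprinted as $P(1)=1$ in the
arXiv version of~\cite{BZ20}.} Badly approximable series are defined in
Subsection~\ref{ss_main}, and $\ftm$ is one of them.

\begin{theoremBZ}
Suppose that the series~\eqref{def_f} is badly approximable, and let $b\in\Z$,
$|b|\ge2$, $f(b)\ne0$. Then, for some $K>0$, the number $f(b)$ is
$q^{-2}\exp(-K\sqrt{\log q\log\log q})$-badly approximable.
\end{theoremBZ}

Bugeaud and Han~\cite{BH} proved the same estimate for the partial products of
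$\ftm(b)$. They pointed out that the constant $K$ given by the proof grows
like $\log|b|$. They also traced the shape of the measure to the bound
$\exp(O(k\log k))$ for the coefficients of the $k$th convergent of $\ftm(z)$,
and reported computations suggesting $\exp(O(\sqrt k))$ instead. To our
knowledge, Theorem~BZ has not been improved, even for $\cTM$.

In this paper we remove both the factor $\log\log q$ and the hypothesis of bad
approximability from Theorem~BZ, and we show that the resulting measure is
best possible. For a subclass which contains $\cTM$ we save, in addition, a
power of $\log q$.

\subsection{Convergents of Laurent series and the main results}\label{ss_main}

For a series $F\in\Q((z^{-1}))$, let $\deg F$ be the largest exponent of $z$
which occurs in $F$, and let $\{F\}$ be the sum of the terms of $F$ with
negative exponents. Suppose that $f$ is not a rational function, and put
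$g(z)=z^{-1}f(z)$. Let $p_k(z)/q_k(z)$, $k\ge0$, be the convergents of the
continued fraction of $g$, in lowest terms, and put $n_k=\deg q_k$. We recall
(see~\cite{vdP}) that the sequence $n_k$ strictly increases and that
\begin{equation}\label{cf}
q_kg-p_k=\{q_kg\},\qquad \deg\{q_kg\}=-n_{k+1},\qquad
p_{k+1}q_k-p_kq_{k+1}\in\Q\setminus\{0\}.
\end{equation}
An irrational series is \emph{badly approximable} if its partial quotients
have bounded degrees. We will use the following results of
Badziahin~\cite{Ba_cf}.

\begin{theoremB}
An irrational series~\eqref{def_f} is badly approximable if and only if
$n_k=k$ for all $k$. For $P(z)=1+uz$, the series~\eqref{def_f} is irrational
and badly approximable if $d=2$ and $u\notin\{0,1\}$, and also if $d=3$ and
$u\ne0$.
\end{theoremB}

Further criteria, in terms of Hankel determinants, are given in Han's
preprint~\cite{Han}.

Our measure depends on two quantities. The first is the Mahler measure $M$ of
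$P$. It is defined by
$$
P^*(z):=z^{d-1}P(z^{-1})=\prod_{i=1}^{d-1}(z-\alpha_i),\qquad
M:=\prod_{i=1}^{d-1}\max\{1,|\alpha_i|\}.
$$
By Kronecker's theorem, $M=1$ precisely when $P$ is, up to sign, a product of
cyclotomic polynomials. The second is the exponent $\theta=\theta_d$ given by
\begin{equation}\label{def_theta}
\lambda:=\frac{d-1+\sqrt{(d-1)^2+4}}2,\qquad
\sigma:=\frac{\log\lambda}{\log d},\qquad
\theta:=\frac{\sigma}{1+\sigma}.
\end{equation}
Since $1<\lambda<d$, we have $0<\sigma<1$ and $0<\theta<1/2$.

\begin{theorem}\label{th_main}
Suppose that the series~\eqref{def_f} is not a rational function. There are
constants $\kappa=\kappa(d)$ and $K=K(d,P)$ with the following property. If
$b\in\Z$, $|b|\ge2$ and $f(b)\ne0$, then $f(b)$ is irrational, its
irrationality exponent $\mu$ is finite, and
$$
q^{-\mu}\exp\left(-\kappa\mu\sqrt{\log M\,\log q}-K(\log q)^{\theta}\right)
$$
is an irrationality measure of $f(b)$. If $f$ is badly approximable, then
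$\mu=2$.
\end{theorem}

By~\cite{Ba_spec}, $\mu=1+\limsup n_{k+1}/n_k$, so the measure does not depend
on $b$. For badly approximable series we prove an effective inequality valid
for all $q\ge1$, see Theorem~\ref{th_eff}. For $\ftm$ we have $M=1$, so the
square root disappears, and $\lambda$ is the golden ratio $\varphi$.

\begin{corollary}\label{cor_tm}
There is an effectively computable constant $K$ such that, for all $p\in\Z$
and all integers $q\ge2$,
$$
\left|\cTM-\frac pq\right|\ge q^{-2}\exp\left(-K(\log q)^{\theta_2}\right),
\qquad \theta_2=\frac{\log\varphi}{\log(2\varphi)}=0.4097\ldots
$$
The $n$th partial quotient of $\cTM$ is at most $\exp(O(n^{\log_2\varphi}))$,
where $\log_2\varphi=0.6942\ldots$
\end{corollary}

In general the square root in Theorem~\ref{th_main} is necessary, and so is
its dependence on $M$.

\begin{theorem}\label{th_sharp}
Let $d\ge3$. There exist polynomials $P$ as in~\eqref{def_f}, with arbitrarily
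large $M$, such that $f$ is badly approximable and, for some integer $b\ge2$,
the number $f(b)$ is irrational and
$$
q^{-2}\exp\left(-\frac2{\sqrt d}\sqrt{\log M\,\log q}\right)
\mbox{-well approximable.}
$$
Moreover, the number $\prod_{t\ge0}(1+2^{1-3^t})$, which is also a value of a
badly approximable series~\eqref{def_f}, is
$q^{-2}\exp(-\sqrt{\log q})$-well approximable.
\end{theorem}

Thus some of the numbers in Theorem~BZ are far better approximable than
Khintchine's theorem would suggest, although their irrationality exponent is
two. We do not know whether the square root is necessary for $d=2$ and $M>1$.
Nor do we claim that $\theta$ is optimal. In particular, it remains open
whether $\cTM$ is $q^{-2}(\log q)^{-K}$-badly approximable for some $K$.

As in~\cite{Bu,BZ20}, we approximate $f(b)$ by evaluating the convergents of
$g$ at the points $b^{d^m}$. The main new ingredient is
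Proposition~\ref{prop_height}. It bounds the coefficients of $q_k$ by
$\exp(O(k))$, and by $\exp(O(k^\sigma))$ if $M=1$. Its proof uses no Hankel
determinants. Instead, we follow the height of the plane spanned by $q_k$ and
$q_{k+1}$ through the functional equation of~$g$.

\section{Preliminary results on the convergents of $g(z)$}

Throughout this section $f$ is not a rational function. From~\eqref{def_f} we
get
\begin{equation}\label{func_eq}
g(z)=P^*(z)g(z^d).
\end{equation}
For a polynomial $F$, we write $\|F\|$ for the Euclidean norm of its vector of
coefficients and $\|F\|_1$ for the sum of their absolute values. We normalise
$q_k$ to have coprime integer coefficients and a positive leading coefficient.
Then $p_k$, being the polynomial part of $q_kg$, also lies in $\Z[z]$. Note
that $q_0=1$, $q_1=z-u_1$ and $p_1=1$.

\subsection{Rational approximations to $f(b)$}

Let $b\in\Z$, $|b|\ge2$ and $f(b)\ne0$. For an integer $m\ge0$ we always write
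$B=b^{d^m}$, and we define the integers
$$
\Pi_m:=b\prod_{t=0}^{m-1}P^*(b^{d^t})=B\prod_{t=0}^{m-1}P(b^{-d^t}),\qquad
p_{k,m}:=\Pi_mp_k(B),\qquad q_{k,m}:=q_k(B).
$$
By~\eqref{func_eq} we have $f(b)=\Pi_mg(B)$. Hence $\Pi_m\ne0$ and
\begin{equation}\label{form}
q_{k,m}f(b)-p_{k,m}=\Pi_mR_k(B),\qquad\mbox{where }R_k:=\{q_kg\}.
\end{equation}
The next two lemmas are of a standard kind, compare~\cite{Ba_cf,Ba_spec,BZ20}.

\begin{lemma}\label{lem_approx}
{\rm(i)} Let $p\in\Z$ and $q\in\N$. If $|q_{i,m}f(b)-p_{i,m}|\le1/(2q)$ for
$i=k$ and $i=k+1$, then
$$
\left|f(b)-\frac pq\right|\ge\frac1{2q\max\{|q_{k,m}|,|q_{k+1,m}|\}}.
$$
{\rm(ii)} There is an effectively computable $C_0=C_0(d,P)$ such that, for all
$k,m\ge0$,
\begin{align*}
|q_{k,m}|&\le(n_{k+1}+1)^{C_0}\|q_k\|\,|B|^{n_k},\\
|q_{k,m}f(b)-p_{k,m}|&\le(n_{k+1}+1)^{C_0}\|q_k\|\,|B|^{1-n_{k+1}}.
\end{align*}
{\rm(iii)} For fixed $k$ and $b$, and for all large $m$,
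$$
|q_{k,m}|\asymp|B|^{n_k},\qquad |q_{k,m}f(b)-p_{k,m}|\asymp|B|^{1-n_{k+1}}.
$$
\end{lemma}

\begin{proof}
(i) By~\eqref{cf} and $\Pi_m\ne0$, the vectors $(p_{i,m},q_{i,m})$,
$i=k,k+1$, are linearly independent. So one of them satisfies
$$
1\le|qp_{i,m}-pq_{i,m}|\le\tfrac12+|q_{i,m}|\,|qf(b)-p|.
$$

(ii) Put $n=n_{k+1}$. Then $\|q_k\|_1\le n\|q_k\|$, which gives the first
bound. The coefficient of $z^{-j}$ in $g$ is the product of the numbers $u_e$
over the digits $e$ of $j-1$ in base $d$, where $u_0=1$. Its absolute value is
therefore at most $j^a$ for some $a=a(d,P)\ge0$. Consequently, for $i\ge0$ the
coefficient of $z^{-n-i}$ in $R_k$ is at most $\|q_k\|_1(2n+i)^a$ in absolute
value, and
$$
|R_k(B)|\le n(2n)^a\|q_k\|\,|B|^{-n}\sum_{i\ge0}(i+1)^a2^{-i}.
$$
We also have $|\Pi_m|\le|B|\prod_{t\ge0}(1+\|P\|_12^{-d^t})$. The second bound
now follows from~\eqref{form}.

(iii) As $m\to\infty$, each of $B^{-n_k}q_k(B)$, $B^{n_{k+1}}R_k(B)$ and
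$\Pi_m/B$ has a finite non-zero limit.
\end{proof}

\begin{lemma}\label{lem_mu}
The number $f(b)$ is irrational and $\mu(f(b))$ is finite. If $f$ is not badly
approximable, then $\mu(f(b))>2$.
\end{lemma}

\begin{proof}
Since $n_2\ge2$, Lemma~\ref{lem_approx}(iii) gives
$0<|q_{i,m}f(b)-p_{i,m}|\ll|B|^{-1}$ for $i=1,2$ and large $m$. Hence $f(b)$ is
irrational. Given a large $q$, choose $m$ with $q^2\le|B|<q^{2d}$. Then
Lemma~\ref{lem_approx}(i) with $k=1$ yields $|f(b)-p/q|\gg q^{-1-2dn_2}$.

If $f$ is not badly approximable, then $n_{k+1}\ge n_k+2$ for some $k\ge1$.
For this $k$, Lemma~\ref{lem_approx}(iii) shows that
$\mu(f(b))\ge(n_k+n_{k+1}-1)/n_k>2$.
\end{proof}

\subsection{Heights of spaces of polynomials}

Let $V\ne0$ be a finite-dimensional subspace of $\Q[z]$. Following
Schmidt~\cite{Sch}, we define its \emph{height} $H(V)$ as the covolume of the
lattice $V\cap\Z[z]$ in its real span, with respect to $\|\cdot\|$. For
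example, $H(\Q q_k)=\|q_k\|$. For $i\ge0$, the map $v(z)\mapsto z^iv(z^d)$
preserves norms and integrality in both directions, so it preserves heights.
Also,
\begin{equation}\label{height_sum}
H(V\oplus V')\le H(V)H(V'),
\end{equation}
because the lattice of $V\oplus V'$ contains the sum of the lattices of $V$
and $V'$, and the covolume of this sum is at most the product of their
covolumes.

The following lemma measures the cost of division by $P^*$.

\begin{lemma}\label{lem_div}
Let $W\subset\Q[z]$ be a space of polynomials of degree at most $n$. Suppose
that $V=\{v\in\Q[z]:P^*v\in W\}$ has dimension one or two. Then
$$
H(V)\le\Gamma_n^{d+1}H(W),\qquad\mbox{where }\;
\Gamma_n:=2\|P\|_1(n+1)^{d-1}M^n.
$$
\end{lemma}

\begin{proof}
For a polynomial $F$ of degree at most $n$, let $\quo F$ and $\rem F$ be the
quotient and the remainder on division by $P^*$. These are linear maps, and
they preserve integrality because $P^*$ is monic. We have
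$$
\frac1{P^*(z)}=z^{1-d}\prod_{i=1}^{d-1}\frac1{1-\alpha_iz^{-1}}
=z^{1-d}\sum_{l\ge0}s_lz^{-l},\qquad |s_l|\le(l+1)^{d-2}M^l.
$$
The quotient is the polynomial part of $F/P^*$, and only the terms with
$l\le n$ contribute to it. Therefore
$$
\|\quo F\|\le(n+1)^{d-1}M^n\|F\|,\qquad
\|\rem F\|\le\|F\|+\|P\|_1\|\quo F\|\le\Gamma_n\|F\|.
$$

The space $P^*V$ is cut out of $W$ by the $d-1$ coefficients of $\rem F$. Each
of them is a linear form $\ell$ of norm at most $\Gamma_n$ which takes integer
values at integer polynomials. Suppose that $\ell$ does not vanish identically
on a space $U$ with $P^*V\subset U\subset W$, and put $U'=U\cap\ker\ell$. Then
$U\cap\Z[z]=(U'\cap\Z[z])\oplus\Z x$ for some $x$ with $|\ell(x)|\ge1$. The
distance from $x$ to the real span of $U'$ is at least $1/\Gamma_n$, and so
$H(U')\le\Gamma_nH(U)$. After at most $d-1$ such steps we obtain
$H(P^*V)\le\Gamma_n^{d-1}H(W)$.

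Finally, $\quo$ maps the lattice of $P^*V$ onto that of $V$, and its norm is
at most $\Gamma_n$. Hence $H(V)\le\Gamma_n^2H(P^*V)$.
\end{proof}

\subsection{Bounding the heights of the convergents with the functional equation}

We first describe how two approximations to $g$ produce new ones. The case
$v=v_0(z^d)$ of the next lemma appears in~\cite{Ba_cf}, where it is used to
find recurrences for the partial quotients of $g$.

\begin{lemma}\label{lem_lift}
Let $k\ge0$ and $0\le r\le d-1$. Let $v_0,v_1\in\Q[z]$ satisfy
$\deg\{v_0g\}\le-k-1$ and $\deg\{v_1g\}\le-k-2$. If $v,X,Y\in\Q[z]$ and
$$
P^*(z)v(z)=X(z)v_0(z^d)+Y(z)v_1(z^d),\qquad \deg X\le d-1-r,\quad\deg Y\le r,
$$
then $\deg\{vg\}\le-dk-r-1$. In particular, $\deg\{v_0(z^d)g(z)\}\le-dk-1$.
\end{lemma}

\begin{proof}
By~\eqref{func_eq}, $vg=X\cdot(v_0g)(z^d)+Y\cdot(v_1g)(z^d)$. This differs
from a polynomial by a series of degree at most
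$$
\max\{d-1-r-d(k+1),\;r-d(k+2)\}=-dk-r-1.
$$
For the last assertion take $r=0$, $X=P^*$ and $Y=v_1=0$.
\end{proof}

In the rest of this subsection $f$ is badly approximable, so that $n_k=k$. The
polynomials $q_i$ then form a basis of $\Q[z]$, and $\deg\{q_ig\}=-i-1$. By
looking at the first and the last term in the expansion of a polynomial $v$ in
this basis, we see that
\begin{equation}\label{span}
\deg\{vg\}\le-l-1\;\mbox{ and }\;\deg v\le l'\quad\Longrightarrow\quad
v\in\Q q_l+\dots+\Q q_{l'}.
\end{equation}
We estimate simultaneously the numbers
$$
h_k:=\log\|q_k\|\qquad\mbox{and}\qquad w_k:=\log H(\Q q_k\oplus\Q q_{k+1}).
$$

\begin{lemma}\label{lem_rec}
We have $h_{dk}=h_k$ for all $k$. Further, let $j\ge0$ and $0\le k<d^j$, and
put $E_j:=(d+1)\log\Gamma_{2d^{j+1}}$. Then
\begin{align}
h_{dk+r}&\le w_k+(d-2)\max\{h_k,h_{k+1}\}+E_j&&(1\le r\le d-1),\label{rec_h}\\
w_{dk+r}&\le w_k+(d-1)\max\{h_k,h_{k+1}\}+E_j&&(0\le r\le d-1).\label{rec_w}
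\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem_lift} and~\eqref{span} give $q_{dk}(z)=q_k(z^d)$, and hence
$h_{dk}=h_k$.

Let $0\le r\le d-1$ and $s\in\{r-1,r\}$, $s\ge0$. Let $W$ be spanned by
$$
z^iq_k(z^d)\quad(0\le i\le d-1-r),\qquad z^iq_{k+1}(z^d)\quad(0\le i\le s).
$$
The degrees of these polynomials are distinct and do not exceed
$d(k+1)+s\le2d^{j+1}$. So $\dim W=d-r+s+1$. We split $W$ into the plane
spanned by the two generators with $i=0$ and the lines spanned by the other
generators. Then~\eqref{height_sum} gives
\begin{equation}\label{height_W}
\log H(W)\le w_k+(d-1-r+s)\max\{h_k,h_{k+1}\}.
\end{equation}

Put $V=\{v\in\Q[z]:P^*v\in W\}$. Divisibility by $P^*$ amounts to $d-1$ linear
conditions, so $\dim V\ge s-r+2$. On the other hand, every $v\in V$ has degree
at most $dk+s+1$, and $\deg\{vg\}\le-dk-r-1$ by Lemma~\ref{lem_lift}.
From~\eqref{span} and a comparison of dimensions we infer
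$$
V=\Q q_{dk+r}\quad\mbox{if }s=r-1,\qquad
V=\Q q_{dk+r}\oplus\Q q_{dk+r+1}\quad\mbox{if }s=r.
$$
Lemma~\ref{lem_div} and~\eqref{height_W} yield~\eqref{rec_h} in the first case
and~\eqref{rec_w} in the second.
\end{proof}

\begin{proposition}\label{prop_height}
Let $f$ be badly approximable. There is an effectively computable
$C_1=C_1(d,P)$ such that, for all $k\ge1$,
$$
\log\|q_k\|\le c_d\,k\log M+C_1k^\sigma,\qquad\mbox{where }\;
c_d:=\frac{2d^2(d+1)}{d-\lambda}.
$$
\end{proposition}

\begin{proof}
Put $\omega=1+1/\lambda$. By~\eqref{def_theta} we have
$\lambda=d-1+1/\lambda$, and so
\begin{equation}\label{omega}
\omega+d-2=\lambda,\qquad\omega+d-1=\lambda\omega.
\end{equation}
Let $Z_j\ge0$ be the least number such that $h_k\le Z_j$ for all $k\le d^j$
and $w_k\le\omega Z_j$ for all $k<d^j$. By Lemma~\ref{lem_rec}
and~\eqref{omega}, we have $h_k\le\lambda Z_j+E_j$ for $k\le d^{j+1}$ and
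$w_k\le\lambda\omega Z_j+E_j$ for $k<d^{j+1}$. Hence
$$
Z_{j+1}\le\lambda Z_j+E_j,\qquad E_j=2(d+1)d^{j+1}\log M+O(j+1),
$$
where the implied constant depends effectively on $d$ and $P$. Since
$1<\lambda<d$, it follows that
$$
Z_j\le\lambda^jZ_0+\sum_{i=0}^{j-1}\lambda^{j-1-i}E_i
\le\frac{2d(d+1)}{d-\lambda}\,d^j\log M+O(\lambda^j).
$$
It remains to choose $j$ with $k\le d^j<dk$ and to note that
$\lambda^j=(d^j)^\sigma$.
\end{proof}

\begin{remark}
For $\ftm$, Lemma~\ref{lem_rec} and~\eqref{height_sum} give $h_{2k}=h_k$ and
$h_{2k+1}\le h_k+h_{k+1}+O(\log(k+2))$. Up to the error term this is the
recurrence of Stern's diatomic sequence, whose maxima over dyadic blocks are
the Fibonacci numbers. This explains the golden ratio. Our bound
$h_k\ll k^{\log_2\varphi}$ is weaker than the bound $h_k\ll\sqrt k$ suggested
by the computations in~\cite{BH}, which we neither prove nor disprove.
\end{remark}

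\subsection{Common factors of $p_{k,m}$ and $q_{k,m}$}

Here $f$ need not be badly approximable. We fix $k\ge1$ and an integer $b$
with $|b|\ge2$ and $f(b)\ne0$. Implied constants may depend on $d,P,k$ and $b$.

\begin{lemma}\label{lem_gcd}
There is a real number $\gamma_k$ such that, for all large $m$, the
denominator $Q_m$ of the fraction $p_{k,m}/q_{k,m}$ in lowest terms satisfies
$$
-4\sqrt{dn_k\log M\,\log|B|}-O(m^2)\le\log Q_m-\gamma_k\log|B|\le O(m).
$$
\end{lemma}

\begin{proof}
We first cancel the common polynomial factors step by step, as
in~\cite{Ba_spec}. Put $D_0=q_k$. Given $D_s$, let $G_s$ be the monic greatest
common divisor of $P^*(z)$ and $D_s(z^d)$, and put
$$
A_s(z):=P^*(z)/G_s(z),\qquad D_{s+1}(z):=D_s(z^d)/G_s(z).
$$
By Gauss's lemma all these polynomials lie in $\Z[z]$. The polynomial $A_s$ is
monic and coprime to $D_{s+1}$, and $D_s(z)$ divides $q_k(z^{d^s})$ in
$\Z[z]$.

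For $0\le s<m$ put $x_s=b^{d^{m-1-s}}$. Since $f(b)\ne0$, we have
$P^*(x_s)\ne0$. The relations $D_s(x_s^d)=G_s(x_s)D_{s+1}(x_s)$ show that
$D_m(b)$ divides each $D_{s+1}(x_s)$, and that
\begin{equation}\label{cancel}
q_{k,m}=D_m(b)\prod_{s<m}G_s(x_s),\qquad
\frac{p_{k,m}}{q_{k,m}}=\frac{b\,p_k(B)\prod_{s<m}A_s(x_s)}{D_m(b)}.
\end{equation}
There are only finitely many possibilities for $G_s$, so
$$
\log|G_s(x_s)|=d^{-1-s}\deg G_s\cdot\log|B|+O(1).
$$
Define $\gamma_k=n_k-\sum_{s\ge0}d^{-1-s}\deg G_s$. The terms with $s\ge m$
contribute at most $d^{-m}$ to this sum. Therefore
\begin{equation}\label{size_D}
\log|D_m(b)|=\gamma_k\log|B|+O(m).
\end{equation}
As $Q_m\le|D_m(b)|$, this proves the upper bound.

For the lower bound, put $\delta_s=\gcd(A_s(x_s),D_{s+1}(x_s))$.
By~\eqref{cancel},
\begin{equation}\label{gcd_split}
\frac{|D_m(b)|}{Q_m}\le|b|\gcd(p_k(B),q_k(B))\prod_{s<m}\delta_s
\ll\prod_{s<m}\delta_s,
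\end{equation}
because the polynomials $p_k$ and $q_k$ are coprime. We bound $\delta_s$ in
two ways. Firstly, it divides the non-zero integer $P^*(x_s)$, so
\begin{equation}\label{delta_1}
\log\delta_s\le d^{-s}\log|B|+O(1).
\end{equation}
Secondly, it divides the non-zero resultant
$\rho_s=\prod_\alpha D_{s+1}(\alpha)$, where $\alpha$ runs over the roots of
$A_s$ with multiplicities.

To estimate $\rho_s$, denote by $F^\sharp(\alpha)$ the first non-zero Taylor
coefficient at $\alpha$ of a polynomial $F\ne0$. It is multiplicative in $F$.
Take $F(z)=q_k(z^N)$ with $N=d^{s+1}$, and write $F=D_{s+1}G$ with
$G\in\Z[z]$. The product $\prod_\alpha G^\sharp(\alpha)$ is a non-zero
algebraic integer fixed by Galois conjugation, so its absolute value is at
least one. Thus $|\rho_s|\le\prod_\alpha|F^\sharp(\alpha)|$. At a point
$\alpha\ne0$ the polynomial $F$ vanishes to order at most $n_k$, whence
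$$
|F^\sharp(\alpha)|\le\|q_k\|_1(n_kN)^{n_k}\max\{1,|\alpha|\}^{n_kN}.
$$
This also holds for $\alpha=0$, since $F^\sharp(0)$ is a coefficient of $q_k$.
We conclude that
\begin{equation}\label{delta_2}
\log\delta_s\le n_kd^{s+1}\log M+O(s+1).
\end{equation}

For any $y,y'\ge0$, the numbers $\min\{yd^s,y'd^{-s}\}$ do not exceed
$\sqrt{yy'}$ and form at most two geometric progressions, with ratios $d$ and
$1/d$. So their sum is at most $4\sqrt{yy'}$. Hence~\eqref{delta_1}
and~\eqref{delta_2} give
$$
\sum_{s<m}\log\delta_s\le4\sqrt{dn_k\log M\,\log|B|}+O(m^2).
$$
Together with~\eqref{size_D} and~\eqref{gcd_split}, this proves the lower
bound.
\end{proof}

\section{Proof of Theorem~\ref{th_main}}

We prove two more precise statements, one for each type of series.

\begin{theorem}\label{th_eff}
Let $f$ be badly approximable, and put $\kappa_0=(2d+2)\sqrt{2c_d}$. There is
an effectively computable $K_0=K_0(d,P)$ such that, for all $b\in\Z$ with
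$|b|\ge2$ and $f(b)\ne0$, all $p\in\Z$ and all $q\in\N$,
$$
\left|f(b)-\frac pq\right|\ge\frac1{b^2q^2}
\exp\left(-\kappa_0\sqrt{\log M\,\log 2q}-K_0(\log2q)^\theta\right).
$$
\end{theorem}

\begin{theorem}\label{th_well}
Let $f$ be neither rational nor badly approximable. Let $b\in\Z$, $|b|\ge2$,
$f(b)\ne0$ and $\mu=\mu(f(b))$. There is $K_1=K_1(d,P,b)$ such that every
reduced fraction $p/q$ with large enough $q$ satisfies
$$
\left|f(b)-\frac pq\right|\ge
q^{-\mu}\exp\left(-4\mu\sqrt{2d\log M\,\log q}-K_1(\log\log q)^2\right).
$$
\end{theorem}

For large $q$ we have $\log2q\le2\log q$, and both $2\log|b|$ and
$K_1(\log\log q)^2$ are smaller than $(\log q)^\theta$. So these two theorems
and Lemma~\ref{lem_mu} imply Theorem~\ref{th_main}, with
$\kappa=\max\{\kappa_0,4\sqrt{2d}\}$ and with $K=2K_0+1$ or $K=1$
respectively.

\begin{proof}[Proof of Theorem~\ref{th_eff}]
By Lemma~\ref{lem_approx}(ii) and Proposition~\ref{prop_height}, there is an
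effectively computable $C_2=C_2(d,P)\ge1$ such that, with
$$
\Psi(x):=c_d\,x\log M+C_2x^\sigma,
$$
we have, for all $k\ge1$, $m\ge0$ and $i\in\{k,k+1\}$,
\begin{equation}\label{two_bounds}
|q_{i,m}|\le e^{\Psi(k+1)}|B|^{k+1},\qquad
|q_{i,m}f(b)-p_{i,m}|\le e^{\Psi(k+1)}|B|^{-k}.
\end{equation}
Put
$$
L:=\log2q,\qquad T:=\sqrt{2c_dL\log M}+(2C_2+4\Psi(3))L^\theta.
$$
Then $c_d(L/T)\log M\le T/2$. Also
$(L/T)^\sigma\le L^{(1-\theta)\sigma}=L^\theta$ and $L^\theta\ge1/2$. As
$\Psi$ is subadditive, we obtain
\begin{equation}\label{psi_T}
\Psi(L/T+3)\le T/2+C_2L^\theta+2\Psi(3)L^\theta\le T.
\end{equation}

Let $m\ge0$ be the least integer with $|B|\ge e^T$, and then let $k$ be the
least integer with $|B|^k\ge2qe^T$. By these choices,
$$
|B|\le|b|e^{dT},\qquad 1\le k\le L/T+2,\qquad |B|^{k+1}\le2qe^TB^2.
$$
By~\eqref{psi_T} we have $\Psi(k+1)\le T$. So, for $i\in\{k,k+1\}$, the
bounds~\eqref{two_bounds} become
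$$
|q_{i,m}|\le2qb^2e^{(2d+2)T},\qquad|q_{i,m}f(b)-p_{i,m}|\le\frac1{2q}.
$$
Now Lemma~\ref{lem_approx}(i) gives
$$
\left|f(b)-\frac pq\right|\ge\frac{e^{-(2d+2)T}}{4b^2q^2}.
$$
Since $L^\theta\ge1/2$, the factor $4$ can be absorbed into $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_well}]
By Lemma~\ref{lem_mu} we have $2<\mu<\infty$. We may assume that
$|f(b)-p/q|<q^{-\mu}$. Put $N=2+3/(\mu-2)$. Choose $m$ such that $q=|B|^x$
with $N\le x<dN$, and then choose $k$ such that
$$
n_k\le x+2<n_{k+1}.
$$
We have $1\le k\le dN+2$, so all the constants below can be taken independent
of $k$. Moreover, $m$ tends to infinity with $q$, and $m\ll\log\log q$.

Lemma~\ref{lem_approx}(iii) gives
\begin{align*}
|qp_{k,m}-pq_{k,m}|&\le q|q_{k,m}f(b)-p_{k,m}|+|q_{k,m}|\,|qf(b)-p|\\
&\ll|B|^{x+1-n_{k+1}}+|B|^{n_k-(\mu-1)x}\ll|B|^{-1}.
\end{align*}
For large $q$ the integer on the left must vanish. Hence $p/q=p_{k,m}/q_{k,m}$
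and, in the notation of Lemma~\ref{lem_gcd}, $q=Q_m$.

Put $e_k=n_k+n_{k+1}-1$. By Lemma~\ref{lem_approx}(iii), for all large $m$,
\begin{equation}\label{error}
\log\left|f(b)-\frac{p_{k,m}}{q_{k,m}}\right|=-e_k\log|B|+O(1).
\end{equation}
Let $m\to\infty$ for a moment, with $k$ fixed. By the definition of $\mu$, the
left hand side is at least $-(\mu+o(1))\log Q_m$. So the upper bound in
Lemma~\ref{lem_gcd} shows that $e_k\le\mu\gamma_k$.

We return to our fraction $p/q$. From~\eqref{error} and the lower bound in
Lemma~\ref{lem_gcd} we get
\begin{align*}
\log\left|f(b)-\frac pq\right|&\ge-\mu\gamma_k\log|B|-O(1)\\
&\ge-\mu\log q-4\mu\sqrt{dn_k\log M\,\log|B|}-O(m^2).
\end{align*}
It remains to note that $n_k\log|B|\le(x+2)\log|B|\le2\log q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_tm}]
By Theorem~B, Theorem~\ref{th_eff} applies to $\ftm$, with $M=1$. The first
assertion follows, because $|\cTM-p/q|=\frac14|\ftm(2)-(2q-4p)/q|$.

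Let $\ell_n$ be the logarithm of the denominator of the $n$th convergent of
$\cTM$. This convergent differs from $\cTM$ by less than
$e^{-\ell_n-\ell_{n+1}}$, so $\ell_{n+1}-\ell_n\le K\ell_n^\theta$ for
$n\ge2$. By concavity, $\ell_{n+1}^{1-\theta}\le\ell_n^{1-\theta}+K$, and
therefore $\ell_n\ll n^{1/(1-\theta)}$. The logarithm of the $(n+1)$th partial
quotient is at most
$\ell_{n+1}-\ell_n\ll n^{\theta/(1-\theta)}=n^{\log_2\varphi}$.
\end{proof}

\section{Proof of Theorem~\ref{th_sharp}}

We look for large common factors of $p_{1,m}$ and $q_{1,m}$. The use of common
factors to produce good approximations comes from~\cite{BZ15}, where they are
powers of a fixed prime. We obtain much larger ones by making the root $u_1$
of $q_1$ a root of $P^*$ as well. The next two lemmas show that this is
compatible with bad approximability.

Let $d\ge3$. For $1\le r\le d-1$, consider the set of $d-1$ integers
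$$
I_r:=\{e:0\le e\le d-1-r\}\cup\{e:d\le e\le d+r-2\}
$$
and the determinant $\Delta_r:=\det(\beta_i^e)_{1\le i\le d-1,\;e\in I_r}$.

\begin{lemma}\label{lem_beta}
There exist non-zero integers $\beta_1>0,\beta_2,\dots,\beta_{d-1}$ such that
$2\beta_1+\beta_2+\dots+\beta_{d-1}=0$ and $\Delta_r\ne0$ for $1\le r\le d-1$.
\end{lemma}

\begin{proof}
Regard $\Delta=\beta_1\cdots\beta_{d-1}\Delta_1\cdots\Delta_{d-1}$ as a
homogeneous integer polynomial in $\beta_1,\dots,\beta_{d-1}$. In the
lexicographic order its leading coefficient is $\pm1$. The form
$2\beta_1+\beta_2+\dots+\beta_{d-1}$ has leading coefficient $2$, and it is
primitive because $d\ge3$. By Gauss's lemma it does not divide $\Delta$ over
$\Q$. Hence it has a rational zero at which $\Delta\ne0$. A suitable multiple
of this zero has the required properties.
\end{proof}

Fix such integers. They are distinct, since $\Delta_1$ is their Vandermonde
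determinant. For $\Lambda\in\N$, put
\begin{equation}\label{def_P}
P(z)=\prod_{i=1}^{d-1}(1-\Lambda\beta_iz),\qquad\mbox{so that}\qquad
P^*(z)=\prod_{i=1}^{d-1}(z-\Lambda\beta_i).
\end{equation}
Then $u_1=-\Lambda\sum_i\beta_i=\Lambda\beta_1$, and thus $P^*(u_1)=0$.

\begin{lemma}\label{lem_bad}
For all large $\Lambda$, the series $f$ given by~\eqref{def_f}
and~\eqref{def_P} is irrational and badly approximable.
\end{lemma}

\begin{proof}
For $\Lambda\ge2$ the function $f\ne0$ vanishes at the infinitely many points
$u_1^{1/d^t}>1$, so it is not rational.

Call a polynomial $v\in\Q[z]$ \emph{good} if it is monic and
$\deg\{vg\}\le-\deg v-1$. It suffices to find good polynomials of all degrees.
Indeed, suppose that $n_{k+1}\ge n_k+2$, and let $v$ be good of degree
$n_{k+1}-1$. Then $v\{q_kg\}-q_k\{vg\}$ is a polynomial. But its first term
has degree $-1$ and its second has degree at most $-2$, which is impossible.

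Below, implied constants depend only on $d$ and the $\beta_i$. We will choose
a constant $C\ge\beta_1$ in terms of them, and then take $\Lambda\ge C$ large.
We prove the following statement by induction.

\smallskip
\noindent $S(k)$: there are good polynomials $v_0,v_1$ of degrees $k,k+1$ such
that the rational function $\phi(z)=v_1(z)/(zv_0(z))$ satisfies
$|\phi(z)-1|\le C\Lambda/|z|$ for all complex $z$ with $|z|\ge\Lambda^2$.
\smallskip

The pair $1,\,z-u_1$ proves $S(0)$. It is enough to show that $S(k)$ implies
$S(dk+r)$ for $0\le r\le d-1$. As $d\ge3$ and $\Lambda\ge C$, the statement
$S(k)$ gives
\begin{equation}\label{phi}
|\phi((\Lambda\beta_i)^d)-1|\le\frac1\Lambda,\qquad
|\phi(z^d)-1|\le\frac\Lambda{|z|}\quad\mbox{for }|z|\ge\Lambda^2.
\end{equation}
For $1\le r\le d-1$ and unknowns $y_e$, $e\in I_r$, put
$$
F_r(z)=\sum_{e=0}^{d-1-r}y_e\Lambda^{d+r-1-e}z^e
+\phi(z^d)\left(z^{d+r-1}+\sum_{e=d}^{d+r-2}y_e\Lambda^{d+r-1-e}z^e\right).
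$$
After division by $\Lambda^{d+r-1}$, the equations $F_r(\Lambda\beta_i)=0$,
$1\le i\le d-1$, form a linear system over $\Q$. By~\eqref{phi}, its matrix is
$(\beta_i^e+O(1/\Lambda))$ and its right hand side is $O(1)$. Since
$\Delta_r\ne0$, for large $\Lambda$ it has a rational solution with
$y_e=O(1)$. We fix this solution. Then
$$
v_0(z^d)F_r(z)=X(z)v_0(z^d)+Y(z)v_1(z^d),
$$
where $\deg X\le d-1-r$ and $Y$ is monic of degree $r-1$. This polynomial
vanishes at the $d-1$ distinct roots of $P^*$. Hence
\begin{equation}\label{new_v}
\widetilde v_r(z):=v_0(z^d)F_r(z)/P^*(z)
\end{equation}
is a monic polynomial of degree $dk+r$, and it is good by
Lemma~\ref{lem_lift}.

Put also $F_0(z)=P^*(z)$ and $F_d(z)=P^*(z)z^d\phi(z^d)$. Then~\eqref{new_v}
gives $\widetilde v_0=v_0(z^d)$ and $\widetilde v_d=v_1(z^d)$, which are good
by the last assertion of Lemma~\ref{lem_lift}. By~\eqref{phi}, for
$0\le r\le d$ and $|z|\ge\Lambda^2$ we have
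$F_r(z)=z^{d+r-1}(1+O(\Lambda/|z|))$. For large $\Lambda$ it follows that
$$
\frac{\widetilde v_{r+1}(z)}{z\widetilde v_r(z)}=\frac{F_{r+1}(z)}{zF_r(z)}
=1+O\left(\frac\Lambda{|z|}\right)\qquad(0\le r\le d-1,\;|z|\ge\Lambda^2).
$$
The last implied constant does not depend on $C$. We take $C$ larger than it
and obtain $S(dk+r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_sharp}]
For any badly approximable $f$ with $f(b)\ne0$, Lemma~\ref{lem_approx}(iii)
with $k=1$ reads
\begin{equation}\label{first_conv}
\left|f(b)-\frac{\Pi_m}{B-u_1}\right|\asymp B^{-2}.
\end{equation}
In particular, any infinite set of values of $m$ gives infinitely many
distinct fractions. The functions $\psi$ in the theorem decrease, so we need
not check that the fractions below are reduced.

Take $P$ from~\eqref{def_P} with $\Lambda$ large, and put
$u=u_1=\Lambda\beta_1$ and $b=u^d$. By Lemma~\ref{lem_bad}, $f$ is badly
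approximable. For large $\Lambda$ we have $b>\max_i|\Lambda\beta_i|$, so
$f(b)$ is non-zero and, by Lemma~\ref{lem_mu}, irrational. The Mahler measure
$M=\Lambda^{d-1}\prod_i|\beta_i|$ tends to infinity with $\Lambda$, and
$M<u^d$ for large $\Lambda$.

Let $t\ge1$ and $m=2t-1$, so that $B=u^{d^{2t}}$. Consider
$$
N:=u^{d^t}-u=b^{d^{t-1}}-u.
$$
Since $P^*(u)=0$, the integer $N$ divides $P^*(b^{d^{t-1}})$, and therefore it
divides $\Pi_m$. Since $d^t-1$ divides $d^{2t}-1$, it also divides $B-u$. So
the fraction in~\eqref{first_conv} equals $p/q$ with $p\in\Z$ and
$q=(B-u)/N$. As $\log q\le d^{2t}\log u$, we obtain for large $t$
$$
\left|f(b)-\frac pq\right|\ll\frac1{q^2N^2}\ll\frac{\exp(-2d^t\log u)}{q^2}
\le\frac{\exp(-2\sqrt{\log u\,\log q})}{q^2}.
$$
The strict inequality $\log u>(\log M)/d$ absorbs the implied constant. This
proves the first assertion.

For the second, take $d=3$, $P(z)=1+2z$ and $b=2$, so that
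$f(b)=\prod_{t\ge0}(1+2^{1-3^t})$. The series $f$ is badly approximable by
Theorem~B. Let $m=2t$ and $N=2^{3^t-1}+1$. Then $N$ divides
$P^*(2^{3^t})=2^{3^t}(2^{3^t}+2)$, and hence $\Pi_m$. Because $3^t+1$ is even,
$N$ also divides
$$
B-2=2\left(2^{(3^t-1)(3^t+1)}-1\right).
$$
With $q=(B-2)/N$ we have $\log q\le3^{2t}\log2$, and~\eqref{first_conv} gives
$$
\left|f(2)-\frac pq\right|\ll\frac1{q^2N^2}
\ll\frac{\exp(-2\sqrt{\log2\,\log q})}{q^2}.
$$
Since $2\sqrt{\log2}>1$, the proof is complete.
\end{proof}

\end{document}
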